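# An elementary proof of Gastel's canonical gauge theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gastel proved that a Sobolev 2-connection on a ball of dimension at most six has an essentially unique abelian Coulomb gauge, with no smallness assumption. His proof rests on Uhlenbeck's gauge theorem and on Hodge theory for manifolds with boundary. We give a short, self-contained proof that quotes neither. It uses parallel transport along segments, linear algebra on polynomial forms, and one explicit gauge transformation. The same method handles 3-connections. We also correct the printed bounds on $dg$ and, for 3-connections, on $\lambda$.

## 1. The theorem

Let $\Omega\subset\mathbb R^m$ be the unit ball, $S$ its boundary, and $\|\cdot\|_j$ the norm of $W^{j,2}(\Omega)$. A form $u$ is *tangential* if $\iota_xu=0$ on $S$, that is, if its normal part vanishes. It is *Coulomb* if also $d^*u=0$. By Green's formula, $u\in W^{1,2}$ is Coulomb exactly when it is $L^2$-orthogonal to $dv$ for every $v\in W^{1,2}$.

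Let $H\to G$ be a Lie crossed module with $G$ compact. We regard $G$ as a group of orthogonal matrices and give all Lie algebras $G$-invariant inner products. A dot denotes the actions of $G$ and $\mathfrak g$, and wedge products are understood. The crossed module provides an equivariant Lie algebra homomorphism $t:\mathfrak h\to\mathfrak g$ with
$$tu\cdot v=[u,v]\qquad(u,v\in\mathfrak h).$$
Constants in $\lesssim$ depend only on $m$ and these algebraic data.

Write $F_A=dA+\frac12[A,A]$ and $g^*A=g^{-1}Ag+g^{-1}dg$. A *2-connection* consists of a $\mathfrak g$-valued 1-form $A$ and an $\mathfrak h$-valued 2-form $B$ with $F_A=tB$. Its curvature is $Z_{A,B}=dB+A\cdot B$. A map $g:\Omega\to G$ and an $\mathfrak h$-valued 1-form $\chi$ transform it into
$$A'=g^*A-t\chi,\qquad B'=g^{-1}\cdot B-A'\cdot\chi-d\chi-\tfrac12[\chi,\chi].$$

**Theorem 1** (Gastel [G, Theorem 4.1]). *Let $3\le m\le6$ and let $(A,B)\in W^{2,2}\times W^{1,2}$ be a 2-connection. There is $(g,\chi)\in W^{3,2}\times W^{2,2}$ such that*
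$$A'=0,\qquad tB'=0,\qquad B'\text{ is Coulomb},\tag{1}$$
*and*
$$\begin{gathered}
\|B'\|_1\lesssim\|Z_{0,B'}\|_0=\|Z_{A,B}\|_0,\\
\|dg\,g^{-1}\|_2\lesssim\|A\|_2,\qquad \|dg\|_2\lesssim\|A\|_2+\|A\|_2^3,\\
\|\chi\|_2\lesssim\|A\|_2+\|A\|_2^3+\|B\|_1+\|B\|_1^{3/2}.
\end{gathered}$$
*Any other transformation in this class that achieves (1) produces $(0,g_0^{-1}\cdot B')$ for a constant $g_0\in G$.*

**The bound on $dg$.** The bound printed in [G] is $\|dg\|_2\lesssim\|A\|_2$. If $dg$ is measured in the right-invariant frame of $TG$, this is our bound on $dg\,g^{-1}$. If $dg$ is measured as a matrix, it is false. Take $G=U(1)$, $H=1$ and $A=iN\,dx_1$. Then $A'=0$ forces $g=g_0e^{-iNx_1}$, so for large $N$ we have $\|dg\|_2\asymp N^3$ while $\|A\|_2\asymp N$. The cubic term is therefore necessary. The rest of Theorem 1 is exactly Gastel's statement.

### Previous work

The only proof of Theorem 1 that I know is Gastel's. It composes three gauge transformations. The first removes the component of $A$ in $\operatorname{im}t$. The second trivializes the flat remainder by Uhlenbeck's theorem [U]. The third uses the Hodge decomposition with boundary and Gaffney's inequality, quoted from [ISS, S]. For uniqueness, a Sobolev map is lifted through $H\to G$.

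For smooth fields, Demessie and Sämann [DS] treated the case of zero curvature. Sämann and Schmidt [SS, §4.5] proved the qualitative statement that a smooth 2-connection is locally equivalent to an abelian one.

### What is new

The contribution is the proof, which is simpler in three respects.

1. **Uhlenbeck's theorem is not needed.** A radial gauge with a well-chosen centre replaces it. There is no nonlinear elliptic equation, continuity method or implicit function theorem.
2. **No elliptic boundary value problem has to be solved.** The Coulomb splitting is the kernel–image decomposition of a symmetric operator on a finite-dimensional space of polynomial forms. Estimates are needed only for smooth forms, and they come from the divergence theorem.
3. **The gauge transformation is given by one formula.** Projection onto $\ker t$ removes the nonlinear terms. This yields existence, the estimates and uniqueness, without composing transformations or lifting to $H$.

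Beyond calculus and linear ODEs, the proof of Theorem 1 uses only the Sobolev and Rellich embeddings and the density of polynomials in $W^{j,2}(\Omega)$. It is complete at the end of Section 3. Section 4 treats 3-connections.

Several ingredients are borrowed. Splitting off the flat part of $A$ is Gastel's idea. Averaging over the centre of a radial gauge appears in Tao and Tian [TT], and in the linear setting in [CM]. Lemma 3 is classical as a statement. Its proof below uses the Gaffney–Friedrichs identity, the usual method of tangential derivatives, and an operator modelled on Legendre's.

## 2. Two lemmas

Fix $n\in\{2,3\}$ and assume $m\le2n+2$. Theorem 1 uses $n=2$. For $0\le j\le n$ we have $W^{j,2}\subset L^{(2n+2)/(n+1-j)}$, so Hölder's inequality gives
$$\|uv\|_{i+j-n-1}\lesssim\|u\|_i\|v\|_j\qquad(i,j\le n<i+j).\tag{2}$$
These embeddings also justify the product and chain rules used below.

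**Lemma 2.** *Let $A\in W^{n,2}$ be a $\mathfrak g$-valued 1-form with $F_A=0$. There is $g\in W^{n+1,2}(\Omega,G)$ with $dg=-Ag$. For $u$ with values in a fixed orthogonal representation of $G$, and $0\le j\le n$,*
$$\|g^{-1}\cdot u\|_j\lesssim(1+\|A\|_n)^j\|u\|_j,\qquad \|dg\|_n\lesssim(1+\|A\|_n)^n\|A\|_n.\tag{3}$$

*Proof.* First let $A$ be smooth on $\overline\Omega$, but not necessarily flat. Let $g_y(x)\in G$ be parallel transport along the segment from $y$ to $x$. Then $\theta=g_y^*A$ satisfies $\iota_{x-y}\theta=0$, and hence $\iota_{x-y}d\theta=\iota_{x-y}F_\theta$. Poincaré's homotopy formula becomes
$$\theta(x)=\int_0^1r\,\iota_{x-y}F_\theta\big(rx+(1-r)y\big)\,dr.$$
Here $|\theta|=|dg_y+Ag_y|$ and $|F_\theta|=|F_A|$ in the Euclidean matrix norm. Take norms and integrate over $x,y\in\Omega$. Change variables to $rx+(1-r)y$, in the $x$-integral if $r\ge\frac12$ and in the $y$-integral otherwise. The Jacobian factor is at most $2^m$. Hence some $y$ satisfies
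$$\|dg_y+Ag_y\|_{L^1}\lesssim\|F_A\|_{L^1}.$$

Now approximate the given flat $A$ in $W^{1,2}$ by smooth forms $A_\nu$. Then $F_{A_\nu}\to0$ in $L^1$, so there are maps $g_\nu:\Omega\to G$ with $dg_\nu+A_\nu g_\nu\to0$ in $L^1$. As $G$ is compact, they are bounded in $L^\infty$ and in $W^{1,1}$. By Rellich's theorem a subsequence converges almost everywhere to a map $g:\Omega\to G$. In the limit $dg=-Ag$, so $g\in W^{1,2}$.

Consequently
$$\partial_i(g^{-1}\cdot u)=g^{-1}\cdot(\partial_iu+A_i\cdot u).\tag{4}$$
By (2), $\|A_i\cdot u\|_{j-1}\lesssim\|A\|_n\|u\|_j$ for $1\le j\le n$. The first bound in (3) follows by induction on $j$. Applying it to $(dg)^{\mathsf T}=d(g^{-1})=g^{-1}A$ gives the second. ∎

**Lemma 3.** *Let $k\ge2$ and $j\ge1$ be fixed. Every $k$-form $\omega\in W^{j,2}$ can be written as $\omega=da+\beta$, where $\beta$ is Coulomb and*
$$\|\beta\|_j\lesssim\|d\omega\|_{j-1},\qquad\|a\|_{j+1}\lesssim\|\omega\|_j.$$

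In particular, a closed $\omega$ is exact. If it is also Coulomb, it is orthogonal to itself and vanishes. We apply the lemma componentwise to vector-valued forms.

*Proof.* We first show that smooth tangential forms $u$ on $\overline\Omega$ of degree $\ell\ge1$ satisfy
$$\|u\|_{j+1}\lesssim\|du\|_j+\|d^*u\|_j\qquad\text{for each }j\ge0.\tag{5}$$

*Step 1: the case $j=0$.* For each increasing $(\ell-1)$-index $I$, the vector field $v^I=(u_{1I},\dots,u_{mI})$ is tangent to $S$. We have
$$|d^*u|^2=\sum_I(\operatorname{div}v^I)^2,\qquad |du|^2=|\nabla u|^2-\sum_{I,p,q}\partial_pv^I_q\,\partial_qv^I_p,$$
and therefore
$$|du|^2+|d^*u|^2=|\nabla u|^2+\sum_I\operatorname{div}\big(v^I\operatorname{div}v^I-\partial_{v^I}v^I\big).$$
For $v$ tangent to $S$, differentiating $\langle x,v\rangle=0$ along $v$ gives $-\langle x,\partial_vv\rangle=|v|^2$ on $S$. So the divergence theorem yields
$$\|du\|_0^2+\|d^*u\|_0^2=\|\nabla u\|_0^2+\ell\int_S|u|^2.$$
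Applied to $x|u|^2$, it also yields $m\|u\|_0^2\le\int_S|u|^2+\|u\|_0^2+\|\nabla u\|_0^2$. Together these prove (5) for $j=0$.

*Step 2: from $j-1$ to $j$.* Let $K$ be the right side of (5). By induction, $\|u\|_j\lesssim K$. Since $-\Delta=dd^*+d^*d$, we also have $\|\Delta u\|_{j-1}\lesssim K$.

Put $R=\sum x_p\partial_p$ and $X_p=\partial_p-x_pR$, acting on coefficients. Each $X_p$ is tangent to $S$. Differentiating $\iota_xu=0$ along it gives $\iota_xX_pu=-\iota_{e_p}u$ on $S$. Thus
$$w_p=X_pu+x^\flat\wedge\iota_{e_p}u$$
is tangential. The forms $dw_p-X_pdu$ and $d^*w_p-X_pd^*u$ involve at most one derivative of $u$. The induction hypothesis for $w_p$ therefore gives $\|X_pu\|_j\lesssim K$. Finally, up to a first-order operator with polynomial coefficients,
$$\partial_p\partial_q=\partial_pX_q+x_qRX_p+x_px_q\Big(\Delta-\sum_i\partial_iX_i\Big).$$
Hence $\|\nabla^2u\|_{j-1}\lesssim K$, which proves (5).

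*Step 3: the splitting.* Let $\mathcal P$ be the finite-dimensional space of $\ell$-forms whose coefficients are polynomials of degree at most $N$. The operator
$$Tu=d^*\big((1-|x|^2)\,du\big)$$
maps $\mathcal P$ to itself. Because the weight vanishes on $S$, every smooth form $v$ satisfies
$$\langle Tu,v\rangle_{L^2}=\int_\Omega(1-|x|^2)\langle du,dv\rangle.$$
So $T$ is symmetric, its kernel consists of closed forms (take $v=u$), and its image consists of Coulomb forms (take $v$ exact). Since $\mathcal P=\ker T\oplus\operatorname{im}T$, every polynomial form is the sum of a closed and a Coulomb polynomial form.

Split a polynomial $\omega$ in this way. By Poincaré's formula, the closed part has a polynomial primitive. Split that primitive too and discard its closed part. We obtain $\omega=da+\beta$ with both $a$ and $\beta$ Coulomb. By (5),
$$\|\beta\|_j\lesssim\|d\omega\|_{j-1},\qquad\|a\|_{j+1}\lesssim\|\omega-\beta\|_j\lesssim\|\omega\|_j.$$
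These bounds also apply to the difference of two such decompositions. The lemma follows by approximating $\omega$ in $W^{j,2}$ by polynomial forms. ∎

## 3. Proof of Theorem 1

Let $\pi$ and $P$ be the orthogonal projections onto $(\operatorname{im}t)^\perp\subset\mathfrak g$ and $\ker t\subset\mathfrak h$. They commute with the actions of $G$ and $\mathfrak g$. In particular, $\operatorname{im}t$ and its complement are ideals, so $\pi$ is a Lie algebra homomorphism. Let $s:\mathfrak g\to(\ker t)^\perp$ be the linear map with $ts=1-\pi$. Since $tu\cdot Pv=[u,Pv]=-tPv\cdot u=0$, we have
$$tu\cdot Pv=0,\qquad P[u,v]=P(tu\cdot v)=0.\tag{6}$$

**Gauges with $A'=0$.** Consider any $(g,\chi)\in W^{3,2}\times W^{2,2}$ with $A'=0$, that is, with $t\chi=g^*A$. Then
$$tB'=g^{-1}\cdot F_A-F_{g^*A}=0.$$
Let $\phi$ be the action of $g^{-1}$ on $\ker t$. We have $d(g^{-1})=g^{-1}A-(t\chi)g^{-1}$, so (6) gives
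$$d\phi=\phi A,\qquad B'=PB'=\phi PB-dP\chi.\tag{7}$$
The Bianchi identity says $tZ_{A,B}=dF_A+[A,F_A]=0$. Hence
$$Z_{0,B'}=dB'=\phi PZ_{A,B}=g^{-1}\cdot Z_{A,B}.\tag{8}$$

**Existence.** Since $F_{\pi A}=\pi F_A=\pi tB=0$, Lemma 2 gives $g$ with $dg=-(\pi A)g$. By Lemma 3, write
$$g^{-1}\cdot PB=da+\beta,$$
where $a$ and $\beta$ take values in $\ker t$ and $\beta$ is Coulomb. Set
$$\boxed{\chi=g^{-1}\cdot sA+a.}$$
Then $t\chi=g^{-1}\cdot(A-\pi A)=g^*A$, so $A'=0$. Also $P\chi=a$, so $B'=\beta$ by (7). This proves (1).

**Estimates.** Lemma 3 and (8) give $\|B'\|_1\lesssim\|dB'\|_0=\|Z_{A,B}\|_0$. The bounds on $g$ follow from $dg\,g^{-1}=-\pi A$ and (3). By (3) and Lemma 3,
$$\|\chi\|_2\lesssim(1+\|A\|_2)^2\|A\|_2+(1+\|A\|_2)\|B\|_1.$$
Young's inequality $\|A\|_2\|B\|_1\le\|A\|_2^3+\|B\|_1^{3/2}$ gives the stated bound.

**Uniqueness.** Suppose $(\tilde g,\tilde\chi)$ also achieves (1). By (7), $d(\tilde\phi\phi^{-1})=0$. So $\tilde g^{-1}g$ acts on $\ker t$ almost everywhere as one fixed element $g_0^{-1}\in G$. By (7) again, $\tilde B'-g_0^{-1}\cdot B'$ is exact. It is also Coulomb, so it vanishes. ∎

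## 4. The same construction for 3-connections

Let $L\to H\to G$ be a Lie 2-crossed module with $G$ compact. It provides equivariant homomorphisms $\mathfrak l\xrightarrow{\tau}\mathfrak h\xrightarrow{t}\mathfrak g$ with $t\tau=0$, and a $G$-equivariant bilinear map $\{\,,\}:\mathfrak h\times\mathfrak h\to\mathfrak l$. For $u,v,w\in\mathfrak h$ and $z,z'\in\mathfrak l$, they satisfy:

- (a) $\tau\{u,v\}=[u,v]-tu\cdot v$;
- (b) $\{\tau z,\tau z'\}=[z,z']$;
- (c) $\{\tau z,u\}+\{u,\tau z\}=-tu\cdot z$;
- (d) $\{u,[v,w]\}=\{\tau\{u,v\},w\}-\{\tau\{u,w\},v\}$;
- (e) $\{[u,v],w\}=tu\cdot\{v,w\}+\{u,[v,w]\}-tv\cdot\{u,w\}-\{v,[u,w]\}$.

A *3-connection* $(A,B,C)$ includes an $\mathfrak l$-valued 3-form $C$ and satisfies $F_A=tB$ and $dB+A\cdot B=\tau C$. Its curvature is $Y=dC+A\cdot C+\{B,B\}$.

A gauge transformation $(g,\chi,\lambda)$ includes an $\mathfrak l$-valued 2-form $\lambda$. Let a hat denote the action of $g^{-1}$, and put $q=\frac12[\chi,\chi]$. The general transformation law of [G, §5] is
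$$\begin{aligned}
A'&=g^*A-t\chi,\\
B'&=\hat B-A'\cdot\chi-d\chi-q-\tau\lambda,\\
C'&=\hat C-d\lambda-A'\cdot\lambda+\{B'+\tau\lambda,\chi\}+\{\chi,\hat B\}.
\end{aligned}$$

**Theorem 4** (cf. [G, Theorem 6.1]). *Let $4\le m\le8$ and let $(A,B,C)\in W^{3,2}\times W^{2,2}\times W^{1,2}$ be a 3-connection. Put*
$$\mu=1+\|A\|_3,\qquad E=\|A\|_3+\|A\|_3^4+\|B\|_2+\|B\|_2^2.$$
*There is $(g,\chi,\lambda)\in W^{4,2}\times W^{3,2}\times W^{2,2}$ with $A'=0$, $B'=0$, $\tau C'=0$ and $C'$ Coulomb, such that*
$$\begin{gathered}
\|C'\|_1\lesssim\|dC'\|_0=\|Y\|_0,\qquad \|dg\,g^{-1}\|_3\lesssim\|A\|_3,\qquad\|dg\|_3\lesssim\mu^3\|A\|_3,\\
\|\chi\|_3\lesssim E,\qquad\|\lambda\|_2\lesssim\mu E+\|C\|_1+\|C\|_1^{4/3}.
\end{gathered}$$
*The form $C'$ is unique up to the action of a constant element of $G$.*

The earlier comment on $dg$ applies again. The bound on $\lambda$ is printed in [G] without the factor $\mu$. The example after the proof shows that this factor is necessary.

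*Proof.* We use Section 2 with $n=3$.

**Gauges with $A'=0$.** We first check the standard covariance identities in these conventions. For an $\mathfrak h$-valued $k$-form $w$,
$$\{w,q\}=\{\tau\{w,\chi\},\chi\},\qquad \{q,w\}=(-1)^k\{\tau\{\chi,w\},\chi\}+\{\chi,t\chi\cdot w\}.\tag{9}$$
The first identity is (d). The second is (e), with $tu\cdot\{v,w\}$ rewritten by (c) and (a).

Suppose $t\chi=g^*A$, and put
$$D=\hat B-d\chi-q,\qquad U=\hat C+\{D,\chi\}+\{\chi,\hat B\}.$$
Then $B'=D-\tau\lambda$ and $C'=U-d\lambda$. As before, $tD=0$. Moreover,
$$d\hat B=\tau\hat C-t\chi\cdot\hat B,\qquad d\hat C=\hat Y-t\chi\cdot\hat C-\{\hat B,\hat B\}.\tag{10}$$
Differentiate $D$ and $U$, and substitute $d\chi=\hat B-D-q$. Using (a) and the Jacobi identity $[q,\chi]=0$, we get
$$dD=\tau\hat C-t\chi\cdot\hat B+[\chi,\hat B]+[D,\chi]=\tau U$$
and
$$\begin{aligned}
dU+\{D,D\}-\hat Y={}&\big(\{\tau\hat C,\chi\}-\{\chi,\tau\hat C\}-t\chi\cdot\hat C\big)\\
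&+\big(\{\tau\{D,\chi\},\chi\}-\{D,q\}\big)\\
&+\big(\{\tau\{\chi,\hat B\},\chi\}+\{\chi,t\chi\cdot\hat B\}-\{q,\hat B\}\big).
\end{aligned}$$
The three brackets vanish by (c) and (9). If also $B'=0$, then $D=\tau\lambda$. By (b), $\{D,D\}=[\lambda,\lambda]$, which is zero because $\lambda$ has even degree. Thus $A'=B'=0$ implies
$$\tau C'=0,\qquad dC'=\hat Y.\tag{11}$$

**Existence.** Keep $\pi$ and $s$ from Section 3. Now let $P$ project orthogonally onto $\ker t\cap(\operatorname{im}\tau)^\perp$, and $Q$ onto $\ker\tau$. Let $\sigma:\operatorname{im}\tau\to(\ker\tau)^\perp$ invert $\tau$.

For $v\in\operatorname{im}P$, (a) gives $tu\cdot v=-\tau\{u,v\}-\tau\{v,u\}$. This lies in $\operatorname{im}P\cap\operatorname{im}\tau=0$. Together with (a), this shows that (6) still holds.

Choose $g$ with $dg=-(\pi A)g$, and put $\chi_0=g^{-1}\cdot sA$, so that $t\chi_0=g^*A$. By (10) and (6), $P\hat B$ is closed. Lemma 3 gives $a$ with values in $\operatorname{im}P$ such that
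$$da=P\hat B,\qquad\|a\|_3\lesssim\|\hat B\|_2.\tag{12}$$
Set $\chi=\chi_0+a$. Then $A'=0$ and $tD=0$, and (6) gives $PD=P\hat B-da=0$. So $D$ takes values in $\operatorname{im}\tau$. By (2) and (3), $D\in W^{2,2}$ and $U\in W^{1,2}$.

Split $QU=db+\beta$ by Lemma 3, with values in $\ker\tau$, and set $\lambda=\sigma D+b$. Then $B'=0$, and (11) gives $C'=QC'=QU-db=\beta$.

**Uniqueness.** By (c), $\operatorname{im}t$ acts trivially on $\ker\tau$. As in Section 3, the actions on $\ker\tau$ of two gauges with $A'=0$ differ by a constant $g_0$. By (11), $\tilde C'-g_0^{-1}\cdot C'$ is closed. It is also Coulomb, so it vanishes.

**Estimates.** The bounds on $C'$ and $g$ follow as before. By (3), (12) and Lemma 3,
$$\|\chi\|_3+\|\hat B\|_2\lesssim\mu^3\|A\|_3+\mu^2\|B\|_2\lesssim E,$$
$$\|\lambda\|_2\lesssim\|D\|_2+\|U\|_1\lesssim E+\mu\|C\|_1+\|q\|_2+\|U-\hat C\|_1.\tag{13}$$
By (2), the last two terms are $\lesssim E^2+E^3$. This proves the theorem with a cruder polynomial bound on $\lambda$.

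Only the stated growth rate of $\lambda$ uses an outside result. The regularized Poincaré operator $\mathcal R$ on the ball satisfies $d\mathcal R\omega=\omega$ for closed 2-forms. It is bounded from $W^{j,p}$ to $W^{j+1,p}$ for all integers $j\ge0$ and $1<p<\infty$ [CM, §3.2, Corollary 3.4 and Remark 3.5]. We may therefore take $a=\mathcal RP\hat B$ in (12).

Put $\delta=\mu\|A\|_3+\|B\|_2$ and $\eta=t\chi\cdot\chi$. By (6), $\eta=t\chi_0\cdot\chi_0$. From (4) and the embeddings $W^{3,2}\subset W^{2,8/3}\subset W^{1,4}\subset L^8$ and $W^{2,2}\subset W^{1,8/3}\subset L^4$, we get
$$\|\chi\|_{W^{1,4}}\lesssim\delta,\qquad \|\chi\|_{W^{2,8/3}}+\|\hat B\|_{W^{1,8/3}}+\|\eta\|_{W^{1,8/3}}\lesssim\mu\delta.$$
Since $\tau\{\chi,\chi\}=2q-\eta$, the second identity in (9) with $w=\chi$ reads
$$3\{q,\chi\}=\{\eta,\chi\}+\{\chi,\eta\}.$$
Thus $q$, $\nabla q$ and $U-\hat C$ are sums of products of $\chi$ with one of $\chi,\nabla\chi,\hat B,\eta$. Multiplication $W^{1,4}\times W^{1,8/3}\to W^{1,2}$ is bounded. So the last two terms of (13) are $\lesssim\mu\delta^2\lesssim\mu E$. Finally, $\|A\|_3\|C\|_1\le\|A\|_3^4+\|C\|_1^{4/3}$. ∎

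**Example: the factor $\mu$ is necessary.** Let $G=U(1)$ act on the additive groups $H=\mathbb R\times\mathbb C$ and $L=\mathbb C$ by rotating $\mathbb C$. Let $t$ and $\tau$ be trivial, and let $\{(r,z),(r',z')\}=rz'$. This is a Lie 2-crossed module. For large $N$, take the 3-connection
$$A=iN\,dx_1,\qquad B=N^2(dx_3\wedge dx_4,\ dx_1\wedge dx_2),\qquad C=0.$$
Then $\mu\asymp N$ and $E\asymp\|Y\|_0\asymp N^4$.

In any canonical gauge, $g^{-1}=\zeta e^{iNx_1}$ with $|\zeta|=1$, and $D=0$. The form $U=\{\chi,\hat B\}$ is divisible by $dx_1\wedge dx_2$, so $dU=\hat Y$ gives
$$\partial_3U_{124}-\partial_4U_{123}=\zeta N^4e^{iNx_1}.$$
Apply $\partial_1$ and test against $e^{-iNx_1}\varphi$, where $\varphi\in C_c^\infty(\Omega)$ is fixed with $\int\varphi=1$. Moving $\partial_3$ and $\partial_4$ onto $\varphi$ gives $\|\partial_1U\|_0\gtrsim N^5$. But $U=C'+d\lambda$ and $\|C'\|_1\lesssim N^4$. Hence $\|\lambda\|_2\gtrsim N^5\asymp\mu E$ for every transformation to canonical gauge.
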